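# Gauging $Y$ systems: the monodromy and the $\beta$-function of 4D $\mathcal N=2$ quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cecotti and Del Zotto proposed that a finite BPS chamber gives a periodic $Y$ system when the theory is superconformal, and a $Q$ system when it is asymptotically free. We prove this for SYM with any simply-laced semisimple gauge group, coupled to any periodic matter system, Lagrangian or not, whose flavor symmetry acts by permuting nodes of its quiver. A power of the monodromy equals a power of the SYM $Q$-system shift, and the exponent is the $\beta$-function. We also construct finite chambers for matter in the representations of Hermitian symmetric type. The resulting periodic $Y$ systems include $E_6$ with four $\mathbf{27}$'s, $Spin(10)$ with spinors, and conformal gaugings of Argyres–Douglas and Minahan–Nemeschansky theories.

## 1. Introduction and Overview

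A finite BPS chamber of a 4D $\mathcal N=2$ theory is a sequence of mutations of its BPS quiver. In the classical limit it defines a birational map, the half-monodromy $\mathscr K$ [2]. Cecotti and Del Zotto [1] made two claims about the monodromy $\mathscr M=\mathscr K^2$. If the theory is superconformal in the UV, then $\mathscr M$ has finite order. If it is asymptotically free, then the iterates of $\mathscr M$ obey linear recursions with constant coefficients. They argued from the RG flow, checked the first claim numerically in new examples, and verified the second for particular $SU(N)$ theories.

In this paper we derive the $\beta$-function from the quiver and show that it decides between the two behaviours.

**Gauging a quiver.** Let $G=\prod_jG_j$ be simply connected and simply laced, with simple factors $G_j$ of Coxeter number $h_j$. Write $T$, $W$, $C_{ab}$, $\alpha_a$ for its torus, Weyl group, Cartan matrix and simple roots. A *matter system* consists of a finite set $V$, a skew integer matrix $(b_{uv})_{u,v\in V}$, and dominant weights $w_v$. It defines two quivers.

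* The *matter quiver* $\mathsf Q_{\rm m}$ has a block of nodes $(v,\mu)$, $\mu\in Ww_v$, for each $v$. The pairing of $(u,\nu)$ with $(v,\mu)$ is $b_{uv}$.
* The *gauged quiver* $\mathsf Q_{\rm g}$ has nodes $\circ_a$, $\bullet_a$ and $v$. Its nonzero pairings are

$$\langle\circ_a,\bullet_b\rangle=C_{ab},\qquad \langle v,\circ_a\rangle=-\langle v,\bullet_a\rangle=(w_v,\alpha_a),\qquad\langle u,v\rangle=b_{uv}.$$

This is the gauging rule of [4, 5]. Free hypermultiplets correspond to $b_{uv}=0$.

Mutating all $\bullet_a$ of $G_j$ and exchanging the colors gives back $\mathsf Q_{\rm g}$. This loop $\mathscr T_j$ is the time step of the $Q$ system of $G_j$. When the matter $Y$ system is periodic, §2.3 extracts from it rational numbers $k_j$, the *flavor levels*. Put

$$\beta_j=2h_j-\tfrac12k_j .$$

We state the main result for reddening sequences. A finite chamber of any quiver in the mutation class provides one.

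**Theorem 1.** *Suppose that $\mathsf Q_{\rm m}$ and $\mathsf Q_{\rm g}$ have reddening sequences.*

1. *We have $\mathscr M_{\rm g}=\mathscr M_{\rm m}\prod_j\mathscr T_j^{2h_j}$. Here the matter monodromy acts with its masses replaced by the eigenvalues of the Wilson line (§4.1).*
2. *If $\mathscr M_{\rm m}^r=1$ on the matter $Y$-variables, then $r\beta_j\in\mathbb Z$ and*
$$\mathscr M_{\rm g}^{\,r}=\prod_j\mathscr T_j^{\,r\beta_j}\tag{1.1}$$
*on the $Y$-variables and on the coefficient-free cluster variables of $\mathsf Q_{\rm g}$.*
3. *The $Y$ system of $\mathsf Q_{\rm g}$ is periodic if and only if that of $\mathsf Q_{\rm m}$ is periodic and all $\beta_j$ vanish. The two monodromies then have the same order.*
4. *Under the assumption of (2), for every coefficient-free cluster variable $f$ the sequence $\mathscr M_{\rm g}^{rn}f$ obeys a linear recursion. Its coefficients are polynomials in the Wilson lines, independent of $n$, and the last one is $\pm1$.*

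The second result supplies the chambers. Call a weight *Hermitian* if, up to diagram automorphisms, it is the highest weight of one of the following:

* the fundamental or $\Lambda^2$ of $SU(N)$;
* the bifundamental of $SU(N)\times SU(M)$;
* the vector of $Spin(2N)$;
* the $\mathbf{16}$ of $Spin(10)$ or the $\mathbf{27}$ of $E_6$.

Call a chamber of $\mathsf Q_{\rm m}$ *symmetric* if the nodes of each block are always mutated together.

**Theorem 2.** *If every $w_v$ is zero or Hermitian and $\mathsf Q_{\rm m}$ has a symmetric finite chamber, then $\mathsf Q_{\rm g}$ has a finite chamber.*

**Earlier work.** Physically, (1.1) is the Witten effect, as anticipated in [2, 3]. Linear recursions were proved for affine quivers in [6] and for type $A$ systems in [7, 8].

The closest mathematical result is due to Schrader and Shapiro [9]. They treat Lagrangian theories with unitary gauge groups and (bi)fundamental matter, and express the Donaldson–Thomas transformation through Baxter operators. Our mutation sequences extend theirs, and the $SU(N)$ chambers of [4], to the other Hermitian representations.

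For Lagrangian matter, Ambrosino and Gaiotto [10] conjectured that the spectrum generator factors into a matter part and a SYM part. Equation (4.3) below proves a classical form of this factorization and extends it to interacting matter.

Our solution of the $Q$ system builds on its relation to double Bruhat cells [11] and on the relation of the Toda system to the universal centralizer [12, 13]. The idea of adding matter by translating along the centralizer is Teleman's [14].

We do not prove the claims of [1] for all $\mathcal N=2$ theories. The gauged symmetry must be visible as blocks of nodes, and outside Theorem 2 the existence of a chamber is a hypothesis, as it is in [1].

Section 2 collects the cluster algebra tools. Section 3 solves the $Q$ system of the gauged quiver. Sections 4 and 5 prove the two theorems, and section 6 gives examples.

## 2. Monodromy and cluster algebras

### 2.1 Mutations

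A quiver is a lattice with a basis $e_i$ and a skew pairing $b_{ij}=\langle e_i,e_j\rangle$. The right mutation at a basis element $\gamma$ is

$$\gamma\mapsto-\gamma,\qquad c\mapsto c+[\langle\gamma,c\rangle]_+\,\gamma\quad(c\neq\gamma).\tag{2.1}$$

Starting from $\{e_i\}$, we apply (2.1) at positive (*green*) charges and its inverse at negative (*red*) ones. Every charge obtained is positive or negative [15]. A *reddening sequence* ends with all charges negative, and its final basis is then $\{-e_i\}$. A *finite chamber* is a reddening sequence with only green steps.

A *realization* of the quiver is a lattice $M$ with elements $p_i\in M$ and $n_i\in M^*$ such that $n_i(p_j)=b_{ij}$. We require that the $p_i$ lie in an open half-space and that $p_i\mapsto n_i$ extends linearly. Write $X^m$ for monomials and $\hat y_i=X^{p_i}$, and extend $p$ and $n$ linearly to all charges. Define the field automorphisms

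$$E_\gamma(X^m)=X^m(1+X^{p_\gamma})^{n_\gamma(m)},\qquad \iota(X^m)=X^{-m}.$$

In a *standard* realization the $p_i$ are linearly independent, $M$ is spanned by cluster variables $x_i$ and invertible frozen variables, and $n_i$ is the exponent of $x_i$. The $\hat y_i$ are then the $Y$-variables.

If a reddening sequence mutates at $\epsilon_1\gamma_1,\dots,\epsilon_N\gamma_N$, with $\gamma_t>0$ and $\epsilon_t=\pm1$, put

$$\mathscr S=E_{\gamma_1}^{-\epsilon_1}\cdots E_{\gamma_N}^{-\epsilon_N},\qquad\mathscr K=\mathscr S\iota,\qquad\mathscr M=\mathscr K^2.$$

We use the following standard facts [15–18].

* One has $\mathscr S(X^m)=X^m\prod_iF_i(\hat y)^{-n_i(m)}$. The $F_i$ are polynomials with constant term 1 and depend only on the quiver.
* The map $\mathscr K$ is a mutation loop. Its existence and conjugacy class depend only on the mutation class.
* The lowest term of a mutated $Y$-variable is $Y^c$, where $c$ is its charge. A loop that returns every charge to $e_i$ acts trivially on the $Y$-variables.

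### 2.2 Two lemmas

Let $\mathcal U$ be the ring of $f\in\mathbb C[M]$ such that $\big(\prod_{p_i\in\rho}E_{e_i}\big)f\in\mathbb C[M]$ for every ray $\rho$. In a standard realization this is the upper cluster algebra [19]. We also need realizations in which several $p_i$ become parallel after mutation. The next lemma adapts an argument of [20] to that case.

**Lemma 3.** *For any basis with all $p_i\ne0$, the map $E_{e_k}$ takes $\mathcal U$ onto the ring $\mathcal U$ of the right-mutated basis. Hence $\mathscr K$ is an automorphism of $\mathcal U$.*

*Proof.* For a ray $\rho$, write $n_i=r_in$ for $p_i\in\rho$, with $n$ primitive and $r_i>0$. (If these $n_i$ vanish there is no condition.) Put $\Pi=\prod_{p_i\in\rho}(1+X^{p_i})^{r_i}$. The condition at $\rho$ says that the component of $f$ of $n$-degree $-d<0$ is divisible by $\Pi^d$.

For the two rays through $\pm p_k$, the map $E_{e_k}$ moves the factor $(1+X^{p_k})^{r_k}$ from one condition to the other. This is the required change, and it preserves the Laurent property.

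For any other ray, choose a monomial $u$ of $n$-degree 1. Let $R$ be the localization of $\mathbb C[X^m:n(m)\ge0]$ at the generic points of $u=\Pi=0$. Powers of the complete intersection ideal $(u,\Pi)$ are unmixed, so a Laurent polynomial satisfies the condition exactly when it lies in $R[\Pi/u]$.

If $n(p_k)\ge0$, then $1+X^{p_k}$ is a unit of $R$, and $E_{e_k}$ preserves the ideals $(u)$ and $(u,\Pi)$. So it preserves $R[\Pi/u]$, in agreement with (2.1). If $n(p_k)<0$, the same holds for $X^m\mapsto X^m(1+X^{-p_k})^{n_k(m)}$. The map $E_{e_k}$ is this one followed by $m\mapsto m+n_k(m)p_k$, which takes the data on $\rho$ to the mutated data. ∎

**Lemma 4.** *Take a standard realization of a quiver with a reddening sequence, and a total group order on $M$ with all $p_i>0$. If $\Phi$ is an automorphism of $\mathcal U$ and the lowest term of $\Phi(X^m)$ is $X^{-m}$ for all $m$, then $\Phi=\mathscr K$.*

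*Proof.* Both $\Phi$ and $\mathscr K$ turn the highest term of any rational function into its lowest term, with the exponent reversed. So $\phi=\mathscr K^{-1}\Phi$ and $\phi^{-1}$ preserve highest terms. In particular, for each coordinate $x$, the Laurent polynomials $\phi^{\pm1}(x)$ contain the monomial $x$ with coefficient 1.

Let $\Omega$ be the invariant volume form of the torus. The ring $\mathcal U$ is a Krull domain whose height-one primes are divisors in cluster tori, and $\Omega$ has order zero along each of them. Hence $\phi^*\Omega/\Omega$ is a unit of $\mathcal U$, and so a monomial. Its highest term is 1, so $\phi^*\Omega=\Omega$.

The monomial valuations $\nu\in M^*$ are exactly the divisorial valuations along which $\Omega$ has a pole [20, §1]. Therefore $\nu'=\nu\circ\phi$ is again monomial, and

$$\nu'(x)=\nu(\phi x)\le\nu(x)=\nu'(\phi^{-1}x)\le\nu'(x).$$

Thus $\nu(\phi x)=\nu(x)$ for all $\nu$, which forces $\phi x=x$. ∎

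### 2.3 The flavor level

**Lemma 5.** *If $\mathscr M^r$ fixes the $Y$-variables, there are charges $\mathsf f_i$ in the kernel of the pairing such that, in every realization,*
$$\mathscr M^r(X^m)=X^{m-\sum_in_i(m)\,p_{\mathsf f_i}}.$$

*Proof.* The map $\mathscr M^r$ is a product of maps $E_\gamma^{\pm1}$. So it has the form $X^m\mapsto X^m\prod_iG_i(\hat y)^{n_i(m)}$, with universal subtraction-free functions $G_i$. With principal coefficients, $x_iG_i^{\,l}\in\mathcal U$ for all $l\in\mathbb Z$, and these elements have integer coefficients. Hence $G_i$ is a monomial $\hat y^{-\mathsf f_i}$. A monomial in $\mathcal U$ has nonnegative exponents in the cluster variables, so $G_i$ contains none of them. ∎

For $\mathsf Q_{\rm m}$, symmetry under permutations of each block gives

$$\mathsf f_{v\mu}=\ell_v\,e_{v\mu}+\mathsf f'_v,$$

where $\ell_v\in\mathbb Z$ and $\mathsf f'_v$ is invariant under these permutations. (Put $\ell_v=0$ if $w_v=0$.) For a root $\alpha$ of $G_j$, define the integer $I_j(w)$ by $\sum_{\mu\in Ww}(\mu,\alpha)\mu=I_j(w)\alpha$. We set

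$$k_j=\frac2r\sum_v\ell_v\,I_j(w_v).\tag{2.2}$$

This does not depend on the period $r$ chosen. In the examples of §6 it equals the flavor central charge of the SCFT.

## 3. The $Q$ system of the gauged quiver

### 3.1 The SYM half-monodromy

Attach cluster variables $Q_{a,0},Q_{a,1},x_v$ to the nodes $\bullet_a,\circ_a,v$, and add a frozen variable $t_v$ for each $v$. Write $w_{v,a}=(w_v,\alpha_a)$.

Let $\hat T$ be the torus whose characters have a basis $\varpi_a,\xi_v$, and put $\alpha_a=\sum_bC_{ab}\varpi_b-\sum_vw_{v,a}\xi_v$. With coroots dual to the $\varpi_a$, this is the root datum of a reductive group $\hat G$. Its derived group is $G$, and $T=\bigcap_v\ker\xi_v$.

Let $\mathbf q_s\in\hat T$ have coordinates $(Q_{a,s},x_v)$, and put $y_v=t_v\prod_ux_u^{b_{uv}}$. Then

$$\hat y_{\bullet_a}=\mathbf q_1^{\alpha_a},\qquad\hat y_{\circ_a}=\mathbf q_0^{-\alpha_a},\qquad\hat y_v=y_v\prod_a(Q_{a,0}/Q_{a,1})^{w_{v,a}}$$

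is a standard realization of $\mathsf Q_{\rm g}$. The $Q$ system is

$$Q_{a,s+1}Q_{a,s-1}=Q_{a,s}^2\,(1+\mathbf q_s^{-\alpha_a}),\tag{3.1}$$

and $\mathscr T_j$ shifts $s$ by one on the nodes of $G_j$.

Let $\theta=-w_0$ act on the characters of $\hat T$, so that $\theta\alpha_a=\alpha_{a^*}$ and $\theta\xi_v=-\xi_v$. The involution $\Theta:\mathbf q_s^\xi\mapsto\mathbf q_s^{\theta\xi}$, $t_v\mapsto t_v^{-1}$ preserves (3.1). Put

$$\mathscr K_0=\Theta\prod_j\mathscr T_j^{h_j}.$$

Order the monomials first by total $t$-degree, and then in any way that makes $\hat y_{\circ_a}$ and $\hat y_{\bullet_a}$ positive. We claim that

$$\text{the lowest term of }\mathscr K_0(X^m)\text{ is }X^{-m}.\tag{3.2}$$

It is enough to treat one simple factor. Let $u_s$ be the vector of lowest exponents of the $\mathbf q_s^{\alpha_a}$, so that $u_0=-p_\circ$ and $u_1=p_\bullet$. While $u_s>0$, (3.1) gives $u_{s+1}+u_{s-1}=(2-C)u_s$. Hence

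$$u_s=\mathsf U_{s-1}\,p_\bullet+\mathsf U_{s-2}\,p_\circ,\qquad \mathsf U_{-1}=0,\quad\mathsf U_0=1,\quad\mathsf U_{l+1}=(2-C)\mathsf U_l-\mathsf U_{l-1}.$$

It is known [21] that $\mathsf U_l$ has nonnegative entries for $0\le l\le h-2$, that $\mathsf U_{h-2}$ is the permutation $*$, and that $\mathsf U_{h-1}=0$. So $u_1,\dots,u_h>0$, and $u_{s+h}=-*u_s$ for $s=0,1$. All lowest coefficients are 1. The characters $\alpha_a,\xi_v$ span over $\mathbb Q$, so (3.2) follows. The same calculation shows that these $h$ steps form the usual finite chamber of SYM.

### 3.2 Solution by the centralizer

Let $\mathcal U_0$ be the ring of Laurent polynomials in $Q_{a,0},Q_{a,1},x_v$ that remain Laurent after any one mutation at a gauge node.

**Proposition 6.** *There is a smooth irreducible variety $\mathfrak Z$ with a smooth map $\chi:\mathfrak Z\to T/W$. It is a torsor under the centralizers in $\hat G$ of regular elements of $G$, and it has the following properties.*

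*(a) $\mathcal U_0=\mathcal O(\mathfrak Z)$.*

*(b) Over regular $\lambda\in T$ the fibre has a coordinate $\kappa\in\hat T$ with $x_v=\kappa^{\xi_v}$ and*
$$Q_{a,s}=(\kappa\lambda^s)^{\varpi_a}\Big(1+\sum_{\eta>0}c_{a\eta}(\lambda)\,(\kappa\lambda^s)^{-\eta}\Big).\tag{3.3}$$
*The sum runs over the $\eta$ for which $\varpi_a-\eta$ is a weight of the $a$-th fundamental representation. The map $\mathscr T_j$ multiplies $\kappa$ by the $G_j$-component $\lambda_j$ of $\lambda$.*

*(c) An element $\sigma\in W$ acts by $(\kappa,\lambda)\mapsto(\gamma_\sigma(\lambda)\,\sigma\kappa,\ \sigma\lambda)$. The map $\mathscr K_0$ preserves $\mathcal U_0$ and lifts to $(\kappa,\lambda)\mapsto(\gamma(\lambda)\kappa^{-1},\lambda^{-1})$. The functions $\gamma_\sigma$ and $\gamma$ take values in $T$.*

The characters of $G$ evaluated at $\lambda$ are the *Wilson lines*.

*Proof.* **The variety.** Let $N_\pm$ be the unipotent subgroups, $u_\alpha$ the root subgroups, $\phi_a:SL_2\to G$ the simple root homomorphisms, and $\Delta_a$ the principal minor of weight $\varpi_a$. Fix an order of the nodes, used in all products, and put

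$$\dot c=\prod_a\phi_a\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\dot c'=\prod_a\phi_a\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

By Steinberg's theorem [22], $N_+$ acts freely by conjugation on $N_+\dot cN_+$, with a slice of regular elements that maps isomorphically to $T/W$. The same holds for $N_-$ and $N_-\dot c'N_-$. Define

$$\mathfrak Z=\{(g,g',z)\in N_+\dot cN_+\times N_-\dot c'N_-\times\hat G:\ g'z=zg\}\big/(N_+\times N_-).$$

This is a torsor as stated. It is smooth over $T/W$ because the slice is transverse to the conjugacy classes. Its general fibre is $\hat T$, so it is irreducible. Put $Q_{a,s}=\Delta_a(zg^s)$ and $x_v=\xi_v(z)$.

**The torus chart.** For $d\in T$ with coordinates $d_a=d^{\varpi_a}$, put

$$g_-(d)=\prod_a\phi_a\begin{pmatrix}d_a&0\\1&d_a^{-1}\end{pmatrix}=\prod_au_{-\alpha_a}(l_a)\cdot d,\qquad g_+(d)=\prod_a\phi_a\begin{pmatrix}d_a&1\\0&d_a^{-1}\end{pmatrix}=d\prod_au_{\alpha_a}(l'_a).$$

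Here $l_a=d_a^{-1}\prod_{b\sim a,\,b<a}d_b$ and $l'_a=d_a^{-1}\prod_{b\sim a,\,b>a}d_b$, so that $l_al'_a=d^{-\alpha_a}$. The minors $\Delta_a$ are coordinates on the affine space $N_+\dot cN_+/N_+$. Hence $g_-(d)$ is the only element of $N_-d\cap N_+\dot cN_+$. Likewise $g_+(d)$ is the only element of $dN_+\cap N_-\dot c'N_-$.

Where all $Q_{a,0}\ne0$, we use $N_+\times N_-$ to set $z=\mathbf q_0$. Where also all $Q_{a,1}\neq0$, the element $g$ has a Gauss decomposition with diagonal part $d=\mathbf q_1/\mathbf q_0$. The uniqueness statements force

$$g=\prod_au_{-\alpha_a}(l_a)\cdot d\cdot\prod_au_{\alpha_a}(l'_a\mathbf q_0^{-\alpha_a}).$$

So this open set $O_0$ is the torus with coordinates $Q_{a,0},Q_{a,1},x_v$.

Now compute $\Delta_a(g^{-1})$. The lowering factors reach only weights involving nodes $b\ge a$, and the raising factors return only from weights involving nodes $b\le a$. So only $\varpi_a$ and $\varpi_a-\alpha_a$ contribute, and

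$$Q_{a,-1}=Q_{a,0}\,d_a^{-1}(1+\mathbf q_0^{-\alpha_a}).$$

This is (3.1) at $s=0$. The automorphism $z\mapsto zg$ gives it for all $s$, together with tori $O_s$ having coordinates $Q_{a,s},Q_{a,s+1},x_v$.

**Proof of (b).** For regular $\lambda$ write $g_\pm(\lambda)=m_\pm\lambda m_\pm^{-1}$ with $m_\pm\in N_\pm$. A point over $\lambda$ has a unique representative with $g=g_-(\lambda)$ and $g'=g_+(\lambda)$. Then $z=m_+\kappa m_-^{-1}$ with $\kappa\in\hat T$, and $Q_{a,s}=\Delta_a(m_+\kappa\lambda^sm_-^{-1})$. This is (3.3).

**Proof of (a).** A regular function on $\mathfrak Z$ is Laurent on $O_{-1}$, $O_0$ and $O_1$. The exchange binomials are pairwise coprime, so it lies in $\mathcal U_0$. Conversely, elements of $\mathcal U_0$ are regular on every $O_s$ [19]. It remains to show that no prime divisor $D$ misses all the $O_s$.

The complement of $\bigcup O_s$ is stable under $\kappa\mapsto\kappa\lambda$. If $\lambda$ generates a dense subgroup of $T$, a point of the complement over $\lambda$ gives a whole coset $\kappa T$ in it. This is impossible, since no $Q_{a,s}$ vanishes identically on such a coset, by (3.3). So $D$ lies over an irreducible hypersurface $\varphi=0$ in the affine space $T/W$.

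At a general point of this hypersurface the centralizer is $\hat T$ or $\ker\alpha\times\mathbb G_a$, for a root $\alpha$. The group $\ker\alpha$ is connected unless $\alpha$ belongs to an $SU(2)$ factor. In every case the center of $\hat G$ permutes the components of the centralizer transitively. The center also preserves each $O_s$. Hence $\varphi\circ\chi$ has no zeros on any $O_s$, and is a monomial in each of these charts. By (3.1) it is then a monomial in the $x_v$. As it is a function of $\lambda$, it is constant, a contradiction.

**Proof of (c).** The formula for $W$ follows from the torsor structure, and $\gamma_\sigma\in T$ because the $x_v$ are invariant. The maps $\Theta$ and $\mathscr T_j$ preserve $\mathcal U_0$ by (a).

Substitute (3.3) in (3.1). The coefficient of $\kappa^{2\varpi_a-\eta}$ expresses $c_{a\eta}\cdot(\lambda^\eta+\lambda^{-\eta}-2)$ through coefficients of smaller height. So the $c_{a\eta}$ are determined by (3.1), and $\Theta$ lifts to $(\kappa,\lambda)\mapsto(\theta\kappa,\theta\lambda)$. Composing with $w_0$ and the $\mathscr T_j^{h_j}$ gives the stated lift. ∎

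## 4. The monodromy of the gauged theory

### 4.1 The matter system with dynamical masses

Let $\mathbb F$ be the field of the cluster variables and the $t_v$. By Proposition 6 it is the field of $W$-invariants in $\tilde{\mathbb F}=\mathbb C(\kappa,\lambda,t)$. We realize $\mathsf Q_{\rm m}$ on the lattice of monomials in $\kappa,\lambda,t$ by

$$\hat y_{v\mu}=y_v\lambda^{-\mu},\qquad n_{v\mu}(\xi_u)=\delta_{uv},\qquad n_{v\mu}(\alpha_a)=-(\mu,\alpha_a).\tag{4.1}$$

The $n_{v\mu}$ vanish on monomials in $\lambda$ and $t$. The covector $n_{v,w_v}$ is the exponent of $x_v$ in the coordinates $\kappa^{\varpi_a},x_u$, and the other $n_{v\mu}$ are its Weyl images. Both $p_{v\mu}$ and $n_{v\mu}$ are linear in $(e_v,\mu)$, and $p_{v\mu}$ determines this pair. So (4.1) is a realization. Let $\mathcal U_{\rm m}$, $\mathscr S_{\rm m}$, $\mathscr K_{\rm m}$, $\mathscr M_{\rm m}$ refer to it.

The map $\mathscr S_{\rm m}$ fixes $\lambda$ and $t$, and acts by

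$$\kappa\mapsto\kappa\,\zeta(x,\lambda,t),\qquad\zeta^\xi=\prod_{v,\mu}F_{v\mu}^{-n_{v\mu}(\xi)}.\tag{4.2}$$

Automorphisms of $\mathsf Q_{\rm m}$ permute the $F_{v\mu}$, so $\zeta$ is $W$-equivariant. Hence $\mathscr S_{\rm m}$ commutes with $W$ and acts on $\mathbb F$. Also $\zeta=1$ at $t=0$. We shall prove

$$\mathscr K_{\rm g}=\mathscr S_{\rm m}\,\mathscr K_0.\tag{4.3}$$

### 4.2 The factorization

Call a prime divisor of $\mathfrak Z\times\{t\}$ *vertical* if it lies over a hypersurface of $T/W$. Here $\{t\}$ is the torus with coordinates $t_v$.

**Lemma 7.** *An element $f\in\mathbb F$ lies in $\mathcal U_{\rm g}$ if and only if (A) it lies in $\mathbb C(\lambda)\cdot\mathcal U_{\rm m}$, and (B) it has no pole along a vertical divisor.*

*Proof.* By Proposition 6, $f\in\mathcal U_0[t^{\pm1}]$ exactly when (B) holds and $f$ is a Laurent polynomial in $\kappa,t$ over $\mathbb C(\lambda)$. For such $f$ we compare the condition at the node $v$ with the conditions at the nodes $(v,\mu)$. The latter are permuted by $W$, so it suffices to take $\mu=w_v$.

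The condition at $v$ says that $f$ has nonnegative order with respect to the ideal $(x_v,1+\hat y_v)$, in the cluster coordinates. The condition at $(v,w_v)$ says the same for $(x_v,1+\hat y_{v,w_v})$, in the coordinates $\kappa^{\varpi_a},x_u,t$. Both orders are computed in regular local rings of dimension two.

The monomial $\kappa^{-\alpha_b}$ contains $x_v$ to the power $w_{v,b}\geq0$. So by (3.3) the $Q_{a,s}$ are regular at $x_v=0$. Their restrictions for $s=0,1$ have top terms $\kappa^{\varpi_a}$ and $(\kappa\lambda)^{\varpi_a}$. These restrictions are therefore algebraically independent over the other $x_u$ and the $t_u$.

Every $\eta$ in (3.3) contains $\alpha_a$. Hence $Q_{a,1}/Q_{a,0}\equiv\lambda^{\varpi_a}$ modulo $x_v$ whenever $w_{v,a}>0$, and so

$$\hat y_v\equiv\hat y_{v,w_v}\pmod{x_v}.$$

Thus the first local ring embeds locally in the second, and its regular parameters remain regular parameters. The two orders agree. ∎

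**Lemma 8.** *The map $\Phi=\mathscr S_{\rm m}\mathscr K_0$ is an automorphism of $\mathcal U_{\rm g}$.*

*Proof.* By Proposition 6(c), $\mathscr K_0$ lifts to $\iota\mathscr R$, where $\mathscr R$ multiplies $\kappa$ by a $T$-valued function of $\lambda$. The map $\mathscr R$ commutes with all the matter mutations. So $\Phi=\mathscr K_{\rm m}\mathscr R$ and its inverse preserve (A), by Lemma 3.

The map $\mathscr K_0$ preserves (B) by Proposition 6(c). The map $\mathscr S_{\rm m}$ multiplies $z$ by the element of the centralizer of $g$ that corresponds to $\zeta$. Near $t=0$ this element is regular over regular $\lambda$. We check it at a general point of a wall $\lambda^\alpha=1$.

After the flat base change $T\to T/W$, the element $g$ is étale-locally conjugate to $\lambda\,u_\alpha(1)$. In this frame the element of the centralizer is

$$\zeta\,u_\alpha\!\left(\frac{1-\zeta^{-\alpha}}{1-\lambda^{-\alpha}}\right).$$

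On the wall $s_\alpha$ fixes $\lambda$, hence $\zeta$, so $\zeta^\alpha=1$ there. The fraction is therefore regular, and it vanishes at $t=0$.

The same argument applies to $\mathscr S_{\rm m}^{-1}$. Thus, for every component $D\subset\mathfrak Z$ of the preimage of a hypersurface $\varphi=0$, the map $\mathscr S_{\rm m}$ is an automorphism of the local ring at the generic point of $D\times\{t=0\}$. It fixes the local equation $\varphi\circ\chi$ of $D$. So it preserves the order along the vertical divisor, and hence (B). ∎

Since $\mathscr S_{\rm m}$ is the identity at $t=0$, (3.2) shows that the lowest term of $\Phi(X^m)$ is $X^{-m}$. Lemma 4 now gives $\Phi=\mathscr K_{\rm g}$, which is (4.3).

### 4.3 Proof of Theorem 1

**(1)** Since $\mathscr R$ commutes with $\mathscr S_{\rm m}$,

$$\mathscr M_{\rm g}=(\mathscr S_{\rm m}\iota\mathscr R)^2=\mathscr M_{\rm m}\,\mathscr K_0^2=\mathscr M_{\rm m}\prod_j\mathscr T_j^{2h_j}.$$

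The factors on the right commute and fix $\lambda$.

**(2)** Apply Lemma 5 to (4.1). For a root $\alpha$ of $G_j$, the invariant parts $\mathsf f'_v$ drop out, because $\sum_\mu(\mu,\alpha)=0$. This leaves

$$\mathscr M_{\rm m}^r(\kappa^\alpha)=\kappa^\alpha\prod_{v,\mu}\hat y_{v\mu}^{\,\ell_v(\mu,\alpha)}=\kappa^\alpha\lambda^{-rk_j\alpha/2}.$$

The number $rk_j/2$ is an integer by (2.2).

The charge $\sum_\mu\mathsf f_{v\mu}$ is invariant under permutations of the blocks' nodes and lies in the kernel of the pairing. So $\mathscr M^r_{\rm m}$ multiplies $x_v$ by a monomial in $t$. It also fixes $y_v$.

By (3.3), the $Y$-variables of $\mathsf Q_{\rm g}$ lie in the field $\mathbb F'=\mathbb C(\kappa^{\alpha_a},\lambda,y_v)$. Equation (1.1) holds on $\mathbb F'$ by the formulas just obtained. At $t=1$ it holds on all of $\kappa$, hence on the coefficient-free cluster variables.

**(3)** If the matter is periodic and all $\beta_j=0$, then (1.1) gives $\mathscr M_{\rm g}^r=1$.

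Conversely, suppose that $\mathscr M_{\rm g}^n$ fixes the $Y$-variables. The element $y_v^{\det C}$ is a monomial in them, and $\mathscr M_{\rm g}^ny_v$ is subtraction-free. So $\mathscr M_{\rm g}^n$ fixes $y_v$, and by (1) the map $\mathscr M_{\rm m}^n$ fixes every $\hat y_{v\mu}$.

Compare lowest terms in $t$. After this loop the charge at $(v,\mu)$ is mapped by $p$ to $p_{v\mu}$, so its coefficients sum to 1. Being positive or negative, it must be $e_{v\mu}$. Hence $\mathscr M_{\rm m}^n=1$ on the matter $Y$-variables, and (1.1) holds with $r=n$.

The field $\mathbb F'$ is finite over the field of $Y$-variables, since they have the same transcendence degree. So $\prod_j\mathscr T_j^{n\beta_j}$ has finite order on $\mathbb F'$. It multiplies $\kappa^\alpha$ by $\lambda^{n\beta_j\alpha}$, so every $\beta_j$ vanishes. The two implications also show that the orders agree.

**(4)** At $t=1$, write any $f\in\mathcal U_{\rm g}$ as a finite sum $\sum_\xi f_\xi(\lambda)\kappa^\xi$, and put $\Lambda=\prod_j\lambda_j^{r\beta_j}$. Then

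$$\mathscr M_{\rm g}^{rn}f=\sum_\xi f_\xi(\lambda)\,\kappa^\xi\,(\Lambda^\xi)^n .\tag{4.4}$$

The characteristic roots of the minimal recursion are the distinct $\Lambda^\xi$ with $f_\xi\ne0$. They form a $W$-stable set of characters of $T$. Their symmetric functions are therefore polynomials in the Wilson lines, and their product is 1. ∎

**Remark.** The conclusions pass to any mutation loop $\mathscr L$ with $\mathscr L^{l}=\mathscr M$, with step $rl$. They therefore apply to the fractional monodromies of [1].

## 5. Finite chambers

The Hermitian weights arise as follows. Take a simply-laced simple group $G'$ and a simple root with coefficient 1 in the highest root. The other simple roots generate the factors of $G$ on which $w$ is nonzero, and $Ww$ is identified with the set of roots of $G'$ containing the chosen one. No two of these add to a root, so

$$(\mu,\nu)'\ge0\qquad(\mu,\nu\in Ww).\tag{5.1}$$

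### 5.1 The weight diagram

Write $\mu_a=(\mu,\alpha_a)\in\{0,\pm1\}$. When $\mu_a=1$, draw an edge $e$ with label $a(e)=a$ from $\mu$ down to $\mu-\alpha_a$. Two edges with a common top or a common bottom have orthogonal labels and span a square. A *cell* $\tau$ is a vertex, an edge or a square. It has a top $\tau^+$, a bottom $\tau^-$ and a set of labels $S(\tau)$.

The *depth* of $\mu$ is the height of $w-\mu$. The depth of a square is that of its two middle vertices, which we call *neighbours*. Let $Z_d$ be the set of edges whose top has depth $d$, and $L_d$ its set of labels.

* **(W1)** At most two edges go down from a vertex, and at most two go up. Otherwise the opposite corners of a cube would have product $2-3<0$, against (5.1).
* **(W2)** The labels in $Z_d$ are distinct, and two equal labels in $Z_{d-1}$ and $Z_d$ are opposite sides of a square. Indeed, if $\mu\ne\nu$ and $\mu_a=\nu_a=1$, then $(\mu,\nu)'=(\mu-\alpha_a,\nu)'+1\ge1$, so $\mu-\nu$ is a root.
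* **(W3)** $Z_d$ has no cycle, since a cycle would give a linear relation among distinct simple roots.
* **(W4)** Let $e\in Z_d$, and let $\mu\neq e^+$ have depth $d$. Then $\mu_{a(e)}=-1$ if $e$ is a lower side of a square with middle vertex $\mu$, and $\mu_{a(e)}=0$ otherwise. This follows from (W2).

Let $\gamma$ be a charge with $\langle\gamma,\circ_a\rangle=-\langle\gamma,\bullet_a\rangle=w_a$, and put $\delta_a=\circ_a+\bullet_a$. If $\tau^+=w-\sum m_a\alpha_a$, define

$$[\tau]=\gamma+\sum_am_a\delta_a+\sum_{a\in S(\tau)}\circ_a .$$

The pairings are

$$\langle[\tau],\circ_a\rangle=\tau^+_a,\qquad\langle[\tau],\bullet_a\rangle=-\tau^-_a,\qquad\langle[\tau],[\tau']\rangle=\sum_{a\in S(\tau')}\tau^+_a-\sum_{a\in S(\tau)}\tau'^+_a.\tag{5.2}$$

### 5.2 The mutation sequence

**Lemma 9.** *There is a sequence of right mutations, one at each $[\tau]$, that takes $\{\gamma,\circ_a,\bullet_a\}$ to $\{-[w_0w],\circ_a,\bullet_a\}$.*

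*Proof.* In the following sets, $\mu$ and $\sigma$ run over the vertices and squares of depth $d$:

$$\mathcal A_d=\{[\mu],[\sigma]\}\cup\{-[e]\}_{e\in Z_{d-1}}\cup\{\circ_a\}_{a\notin L_{d-1}\cap L_d}\cup\{\bullet_a\}_{a\notin L_{d-1}},$$
$$\mathcal B_d=\{-[\mu],-[\sigma]\}\cup\{[e]\}_{e\in Z_d}\cup\{\circ_a\}_{a\notin L_d}\cup\{\bullet_a\}_{a\notin L_{d-1}\cap L_d}.$$

The initial basis is $\mathcal A_0$, and the last $\mathcal B_d$ is the required final basis.

**From $\mathcal A_d$ to $\mathcal B_d$.** Mutate the squares of depth $d$, and then the vertices. These charges pair trivially with each other. For a vertex and a square with labels $a,b$, we have $\mu_a+\mu_b=0$ by (W2). For two squares, the two sums in (5.2) are both $-1$ if the tops are neighbours and both $0$ otherwise, by (W4).

So each other charge $c$ gains $\sum_\tau[\langle[\tau],c\rangle]_+[\tau]$. There are three cases.

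* *$c=-[e]$.* The only vertex with positive pairing is $e^-$. A square $\sigma$ has pairing $\sum_{b\in S(\sigma)}e^+_b-\sigma^+_{a(e)}$. This is $1$ if $\sigma^+=e^+$, and is nonpositive otherwise by (W4). If $e$ is an upper side of a square, $c$ becomes the lower side starting at $e^-$. Otherwise it becomes $\bullet_{a(e)}$.
* *$c=\circ_a$.* No square pairs positively. If $a\in L_d$, exactly one vertex does, and $c$ becomes the edge of $Z_d$ with label $a$.
* *$c=\bullet_a$.* No pairing is positive, since $a\notin L_{d-1}$.

The result is $\mathcal B_d$.

**From $\mathcal B_d$ to $\mathcal A_{d+1}$.** For edges of $Z_d$, write $e'\to e$ if $e'$ is a lower side of a square and $e$ leaves the other middle vertex without lying in that square. By (5.2) and (W4), $\langle[e'],[e]\rangle=1$ in this case, and these are the only positive pairings within $Z_d$. Each $e'$ has at most one such $e$. A chain of arrows moves along $Z_d$ without turning back, so by (W3) there is no cycle of arrows.

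Mutate the edges so that $e$ precedes $e'$ whenever $e'\to e$. They then do not modify one another. Any other charge $c$ gains $\sum m_e[e]$, where

$$m_{e'}=\big[\langle[e'],c\rangle+m_e\big]_+$$

and the term $m_e$ is present only if $e'\to e$. All the pairings with $c$ are at most 1. We check below that

$$e'\to e\ \text{ and }\ \langle[e],c\rangle=1\quad\Longrightarrow\quad\langle[e'],c\rangle=-1.\tag{5.3}$$

It follows by induction that $m_e=[\langle[e],c\rangle]_+$.

* *$c=-[\mu]$.* The pairing is $\mu_{a(e)}$, which is 1 when $e^+=\mu$. Then (5.3) is (W4). So $c$ becomes the square with top $\mu$ if there is one, and $\circ_{a(e)}$ otherwise.
* *$c=-[\sigma]$.* The pairing is $\sigma^+_{a(e)}$, which is 1 on the two lower sides of $\sigma$. If $e'\to e$ for such a side, then $a(e')$ labels the second edge going up from $e^+$. It is orthogonal to the label of the edge from $\sigma^+$ to $e^+$, so $\sigma^+_{a(e')}=e^+_{a(e')}=-1$. Thus $c$ becomes $[\sigma^-]$.
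* *$c=\bullet_a$.* The pairing is $-e^-_a$. An edge of $Z_d$ with label $a\notin L_{d-1}$ is the only edge ending at its bottom, so the pairing is 1 only for that edge $e$. If $e'\to e$, then $e'^-$ is the bottom of the other edge leaving $e^+$, so $e'^-_a=1$. Thus $c$ becomes $[e^-]$ if $a\in L_d$, and is unchanged otherwise.
* *$c=\circ_a$.* No pairing is positive, since $a\notin L_d$.

The result is $\mathcal A_{d+1}$. ∎

### 5.3 Proof of Theorem 2

Consider a basis $\{\circ_a,\bullet_a,\gamma_u\}$ in which each $\gamma_u$ is a combination of matter nodes and of the $\delta_a$, with dominant weight $w_u$. Apply Lemma 9 to $\gamma_v$. If $w_v=0$, this is a single mutation.

Put $b=\langle\gamma_v,\gamma_u\rangle$ for $u\ne v$. We claim that $\gamma_u$ gains $[b]_+[\mu]$ at each vertex $\mu$, and nothing at the other cells. Suppose that this holds up to the cell $\tau$. If $\tau$ is a vertex, its pairing with the current charge is $b$. Otherwise the vertices already mutated are those of depth at most that of $\tau^+$. For $a\in S(\tau)$ their coordinates $\nu_a$ sum to 1, by (W2). So the pairing is

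$$b-\sum_{a\in S(\tau)}\big(w_{u,a}+[b]_+\big)\le0,$$

which proves the claim.

The new basis has the same form. The weight $w_u$ is unchanged, because the weights in $Ww_v$ sum to zero. The weight $w_v$ becomes $-w_0w_v$, which is again zero or Hermitian. Modulo the $\delta_a$, the charges change by

$$\gamma_v\mapsto-\gamma_v,\qquad\gamma_u\mapsto\gamma_u+|Ww_v|\,[b]_+\gamma_v .$$

This is the mutation of the block $v$ in $\mathsf Q_{\rm m}$, projected by $e_{u\nu}\mapsto u$.

Now follow the symmetric chamber of $\mathsf Q_{\rm m}$ block by block. Every mutated charge has a positive matter part, so it is green. At the end all $\gamma_u$ have negative matter parts, and the gauge charges are $\circ_a,\bullet_a$. Finish with the SYM chamber of §3.1. It turns the gauge charges red and leaves the matter parts unchanged, so all charges end red. ∎

**Remark.** The diagram has $\sum_jI_j(w)\operatorname{rk}G_j$ edges. Every vertex but the lowest has one or two downward edges, and in the second case it is the top of a square. So Lemma 9 uses $1+2\sum_jI_j(w)\operatorname{rk}G_j$ mutations. For the bifundamental this is $(2N-1)(2M-1)$, and for the $\mathbf{27}$ it is $73$.

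## 6. New $Y$ systems and $Q$ systems

**Computing the level.** For a symmetric chamber, *$\ell_v$ is the number of red mutations of the block $v$ in $2r$ repetitions of the loop $\mathscr K$.*

To see this, take principal coefficients, and put $X^m=x_{v\mu}/x_{v\nu}$ and $\vartheta=\hat y_{v\mu}/\hat y_{v\nu}$. By Lemma 5, $\mathscr M^rX^m=X^m\vartheta^{-\ell_v}$. On the other hand, only mutations of the block $v$ contribute to this factor. Each contributes $\big((1+Y\vartheta^{\epsilon})/(1+Y)\big)^{-\epsilon}$, where $Y$ is the current $Y$-variable at $(v,\nu)$ and $\epsilon=\pm1$. As all $\hat y\to0$ at fixed $\vartheta$, this tends to 1 at a green step and to $\vartheta^{-1}$ at a red one.

**Example 1: free hypermultiplets.** The matter quiver has no arrows, $r=1$ and $\ell_v=1$. So $\beta_j=2h_j-\sum_vI_j(w_v)$, the one-loop coefficient. The index $I$ is $1$ for the fundamental, $N-2$ for $\Lambda^2$, $2$ for the vector, $4$ for the $\mathbf{16}$ and $6$ for the $\mathbf{27}$.

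**Example 2: Argyres–Douglas matter.** Take the bipartite quiver $D_p$, with Coxeter number $h=2p-2$. Its minimal chamber is symmetric. One has $\mathscr K^{h+2}=1$, and in this period each node is mutated $h$ times while red [23]. Hence $\ell/r=2h/(h+2)$.

For $SU(2)$ acting on the fork, this gives $k=4(p-1)/p$. For $SU(3)$ acting on the three ends of $D_4$, it gives $k=3$, and the monodromy has order 2.

**Example 3: the $E_6$ Minahan–Nemeschansky theory.** The quiver is $a_i\to c_1\to b_j\to c_2\to a_i$, with $1\le i,j\le3$. Following [24], mutate alternately both $c$'s and all the $a$'s and $b$'s. Each step reverses all arrows.

Let $A$ be the sum of the coefficients of the charge at $a_i$ or $b_j$, and $C$ the same sum at $c_1$ or $c_2$. The two steps act by $(A,C)\mapsto(A+C,-C)$ and $(A,C)\mapsto(-A,C+3A)$. From $(1,1)$, six green steps lead to $(-1,-1)$, and six red steps lead back.

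So $\mathscr M$ is an automorphism of the quiver. It fixes the central monomials $Y_{a_i}/Y_{a_j}$ and $Y_{b_i}/Y_{b_j}$, hence it is trivial. Thus $r=1$, and $SU(3)$ acting on the $a_i$ has $\ell=3$ and $k=6$.

**Periodic systems.** Levels add under disjoint unions of matter quivers. By Theorems 1 and 2, each of the following has a finite chamber and a periodic $Y$ system.

| Gauge group | Matter | Nodes | Order of $\mathscr M$ |
|---|---|---|---|
| $E_6$ | $4\times\mathbf{27}$ | 16 | 1 |
| $Spin(10)$ | $n\times\mathbf{16}+(8-2n)\times\mathbf{10}$, $0\le n\le4$ | $18-n$ | 1 |
| $Spin(2N)$ | $2N-2$ vectors | $4N-2$ | 1 |
| $SU(N)$ | two $\Lambda^2$, four fundamentals | $2N+4$ | 1 |
| $SU(3)$ | four $D_4$ Argyres–Douglas | 12 | 2 |
| $SU(3)$ | $E_6$ Minahan–Nemeschansky, two $D_4$ | 14 | 2 |
| $SU(3)$ | two $E_6$ Minahan–Nemeschansky | 16 | 1 |

For instance, the chamber of the first theory has $72+4\cdot73=364$ hypermultiplets. The same conclusions hold for every conformal quiver gauge theory built from these ingredients and bifundamentals.

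**$Q$ systems.** Removing matter from any of these theories gives a $Q$ system, solved by (4.4). For example, $E_6$ with $n$ copies of the $\mathbf{27}$ has $\mathscr M=\mathscr T^{24-6n}$. The group $SU(3)$ with three $D_4$ theories has $\mathscr M^2=\mathscr T^3$.

For $SU(2)$ with a doublet, $D_3$ and $D_5$, which is the affine $E_8$ model of [1], we find $\beta=1/15$ and $\mathscr M^{15}=\mathscr T$. This accounts for the step of 30 half-monodromies in the recursion of [6]. Equation (1.1) thus explains the link between such steps and the denominator of $\beta$ that was noticed in [1].

**Remark.** The sign of $\beta$ plays no role in Theorem 1. For example, $SU(2)$ with five doublets has $\mathscr M=\mathscr T^{-1}$. A Landau pole therefore does not by itself prevent linear recursions. Within this class, asymptotic freedom is detected by the sign of the exponent in (1.1).
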